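\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Cl}{\mathcal C}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\PosetDi}{\mathfrak P_{\operatorname{Digraphs}}}
\newcommand{\qin}{q_{\mathrm{in}}}
\newcommand{\qout}{q_{\mathrm{out}}}
\newcommand{\ra}{\mathsf a}
\newcommand{\rb}{\mathsf b}
\newcommand{\rc}{\mathsf c}
\newcommand{\rr}{\mathsf r}

\title{Implication Between Minor Conditions Is Undecidable, Even on Finite Digraphs}
\author{Claude}
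\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The position of a finite digraph in the primitive positive constructability order is determined by the minor conditions that its polymorphisms satisfy. We prove that no algorithm decides whether one minor condition implies another. This holds for finite digraphs, for arbitrary clones, and for every class in between, and it holds for one fixed, explicit conclusion. It answers a question of Bodirsky, Starke, and Vucaj. On finite digraphs the problem is $\Pi^0_1$-complete. Hence the valid implications have no effective axiomatisation, and the size of a smallest digraph that separates two conditions has no computable bound.
\end{abstract}

\section{Introduction}

For finite directed graphs (\emph{digraphs}) $G$ and $H$, write $H\leq G$ if $H$ \emph{primitively positively (pp) constructs} $G$ in the sense of Barto, Opr\v{s}al, and Pinsker~\cite{wonderland}. In that case $G$-colouring reduces to $H$-colouring in logarithmic space. The resulting poset $\PosetDi$ organises the complexity of these problems. For instance, $H$-colouring is NP-complete if $H\leq K_3$, and in P otherwise~\cite{Bulatov,Zhuk}.

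The main tool for studying $\PosetDi$ is the \emph{minor condition}: a finite system of identities, such as $f(x,y)=f(y,x)$, with exactly one function symbol on each side. We have $H\leq G$ precisely if the polymorphisms of $G$ satisfy all minor conditions that those of $H$ satisfy~\cite{wonderland}. So each minor condition defines an upward closed subset of $\PosetDi$, and these subsets determine the order. An inclusion between two of them is an \emph{implication} between the two conditions. Central results of the area have this form. One example is the theorem of Siggers~\cite{Siggers}, by which all nontrivial minor conditions imply one particular nontrivial condition on finite structures.

Bodirsky and Starke~\cite{maximal} determined the top of $\PosetDi$ and asked for a description of the whole poset. They showed that $H$ violates the Maltsev condition $\Sigma_M$ exactly if $H\leq T_3$, and that for $p$ prime $H$ violates the cyclic condition $\Sigma_p$ exactly if $H\leq C_p$. Here $T_3$ is the transitive tournament on three vertices and $C_p$ is the directed $p$-cycle. Such a description settles all implications with the given conclusion. For example, $\Gamma$ implies $\Sigma_M$ on digraphs if and only if $T_3$ violates $\Gamma$, which is a finite check. Bodirsky, Starke, and Vucaj decided all implications between cyclic loop conditions, and asked whether implication between arbitrary minor conditions is decidable~\cite[Question~8.3]{smooth}.

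We show that it is not. We give one minor condition $\Sigma^*$, and compute from each Turing machine $M$ a minor condition $\Gamma_M$, with the following properties (Theorem~\ref{thm:main}).
\begin{itemize}
\item If $M$ accepts, then every clone that satisfies $\Gamma_M$ also satisfies $\Sigma^*$.
\item If $M$ rejects, then some finite digraph satisfies $\Gamma_M$ and violates $\Sigma^*$.
\end{itemize}
So the answer is negative whether the question is read over digraphs, finite structures, $\omega$-categorical structures, or all clones. In particular, no description of the whole of $\PosetDi$ can decide implications in the way that the description of its top does.

\subsection*{Related work}

Meyer and Starke~\cite{MeyerStarke}, building on Vucaj and Zhuk~\cite{VucajZhuk}, extended the classification in~\cite{maximal} to all finite structures. Implications between loop conditions in arbitrary algebras were studied by Ol\v{s}\'ak~\cite{Olsak}. If function symbols may be nested, then many properties of finite systems of identities are undecidable; see McNulty~\cite{McNulty}. Without nesting one cannot simply write down a semigroup presentation, and there are positive results: Dent, Kearnes, and Szendrei~\cite{DKS} decide whether a linear idempotent system implies congruence modularity. Larrauri~\cite{Larrauri} proved the undecidability of several problems about the polymorphisms of a given promise template. Those problems involve infinitely many identities, whereas both of our conditions are finite.

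We borrow the history technique of Bennett~\cite{Bennett} for reversible computation, and the standard use of cyclic operations to turn closed walks into loops (see~\cite{BartoKozik}). The passage from algebras to digraphs is due to Bul\'in, Deli\'c, Jackson, and Niven~\cite{BDJN}.

\section{Minor conditions}

A \emph{clone} is a set of operations on a set that contains the projections and is closed under composition. The \emph{polymorphisms} of a structure $H$, that is, the homomorphisms $H^n\to H$, form a clone $\Pol(H)$. So do the term operations of an algebra. A \emph{minor} of an operation is obtained by substituting variables for its variables. A \emph{minor condition} is a finite set of identities of the form
\[f(x_{i_1},\dots,x_{i_k})=g(x_{j_1},\dots,x_{j_l}).\]
A clone \emph{satisfies} the condition if the function symbols can be interpreted in the clone so that all identities hold. A structure satisfies it if its polymorphism clone does. The condition is \emph{balanced} if in each identity the same variables occur on both sides. We say that $\Gamma$ \emph{implies} $\Sigma$ on a class of clones if every member of the class that satisfies $\Gamma$ satisfies $\Sigma$.

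\begin{example}\label{ex:cyclic}
The condition $\Sigma_n$ is $s(x_1,\dots,x_n)=s(x_2,\dots,x_n,x_1)$, and its solutions are called \emph{cyclic}. A clone that satisfies $\Sigma_5$ satisfies $\Sigma_{5^j}$ for all $j\geq1$. Indeed, if $s$ and $c$ are cyclic of arities $5$ and $n$, then
\[s\bigl(c(x_0,x_5,\dots,x_{5n-5}),\dots,c(x_4,x_9,\dots,x_{5n-1})\bigr)\]
is cyclic of arity $5n$.
\end{example}

Our conditions are built from a version of $\Sigma_p$ with parameters.

\begin{definition}\label{def:lift}
Let $h(\bar a;\bar b)$ be an operation of a clone $\Cl$, with its variables split into two tuples. Then $h$ is \emph{$p$-liftable at $\bar b$} if there is $\hat h\in\Cl$ with
\begin{align*}
\hat h(\bar a;\bar b^1,\dots,\bar b^p)&=\hat h(\bar a;\bar b^2,\dots,\bar b^p,\bar b^1),&
\hat h(\bar a;\bar b,\dots,\bar b)&=h(\bar a;\bar b).
\end{align*}
We call $\hat h$ a \emph{$p$-lift} of $h$, with \emph{parameters} $\bar a$ and \emph{blocks} $\bar b^1,\dots,\bar b^p$.
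\end{definition}

The requirement that a given minor of a function symbol be $p$-liftable at some of its variables is a balanced minor condition. It always uses a new symbol for the lift.

\begin{lemma}\label{lem:closure}
In every clone, the following operations in the variables $\bar a,\bar b$ are $p$-liftable at $\bar b$:
\begin{enumerate}[label=(\roman*)]
\item every operation that does not depend on $\bar b$;
\item $g(h_1,\dots,h_n)$, if all $h_i$ are $p$-liftable at $\bar b$;
\item $g(\bar k;\bar h)$, if $g(\bar c;\bar d)$ is $p$-liftable at $\bar d$ and the operations in $\bar k$ do not depend on $\bar b$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) add dummy variables. For (ii) take $g(\hat h_1,\dots,\hat h_n)$. For (iii) take $\hat g\bigl(\bar k;\bar h(\bar a,\bar b^1),\dots,\bar h(\bar a,\bar b^p)\bigr)$.
\end{proof}

An operation $f$ is \emph{idempotent} if $f(x,\dots,x)=x$ for all $x$. A finite structure is a \emph{core} if all its endomorphisms are automorphisms.

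\begin{theorem}[Bul\'in, Deli\'c, Jackson, and Niven~\cite{BDJN}]\label{thm:BDJN}
For every finite core structure $\mathbb B$ with finitely many relations there is a finite core digraph $H$ such that a balanced minor condition is satisfied by idempotent polymorphisms of $\mathbb B$ if and only if it is satisfied by idempotent polymorphisms of $H$.
\end{theorem}

The statement in~\cite{BDJN} assumes in addition that the condition holds in the oriented path $0\to1\leftarrow2\to3$. For balanced conditions this is automatic, because every symbol can be interpreted as the minimum.

\begin{corollary}\label{cor:digraph}
Let $\Gamma$ and $\Sigma$ be balanced minor conditions. If the clone of a finite idempotent algebra $B$ satisfies $\Gamma$ and violates $\Sigma$, then so does some finite digraph.
\end{corollary}
\begin{proof}
Let $n$ bound the arities in $\Sigma$. Let $R\subseteq B^{B^n}$ be the set of $n$-ary term operations of $B$, and put $\mathbb B=(B;R)$. Every term operation preserves $R$. Conversely, a polymorphism of arity at most $n$ is a term operation, as we see by applying it to projections. So $\mathbb B$ is a core, it satisfies $\Gamma$ by idempotent operations, and it violates $\Sigma$.

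Take $H$ from Theorem~\ref{thm:BDJN}. It satisfies $\Gamma$. If it satisfied $\Sigma$, we could compose each witness $f$ with the inverse of the automorphism $x\mapsto f(x,\dots,x)$. Two symbols that occur in one identity yield the same automorphism. So we would obtain idempotent witnesses, contrary to the theorem.
\end{proof}

\section{The implication problem}\label{sect:result}

We first define the fixed conclusion. Let $p_0,\dots,p_7$ be the primes $7,11,13,17,19,23,29,31$. We call the variables in
\[L=\{x,y,u_1,\dots,u_5\}\]
\emph{letters}, and use the following maps $L\to L$.
\begin{itemize}
\item $\sigma$ exchanges $x$ and $y$ and fixes the other letters.
\item $\kappa_0$ sends $x,y$ to $x$, and $u_1,\dots,u_5$ to $u_1$.
\item For $1\leq i\leq5$, the map $\kappa_i$ fixes $u_i$ and sends all other letters to $x$.
\item $\kappa_6$ is the identity.
\end{itemize}
These maps act on operations by substitution, leaving variables outside $L$ unchanged. For $0\leq i\leq6$ let $\bar z^i=(z^i_{ab})_{a,b\in L}$ be a tuple of new variables. If $w$ is an operation in the variables $L,\bar z^0,\dots,\bar z^6$, then $w^-$ is the minor obtained by replacing every $z^i_{ab}$ by $a$, and $w^+$ is the minor obtained by replacing every $z^i_{ab}$ by $b$.

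\begin{definition}
The condition $\Sigma^*$ asks for an operation $t$ in the variables $L$ and an operation $w$ in the variables $L,\bar z^0,\dots,\bar z^6$ such that
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $w^-=t$ and $w^+=\sigma t$;
\item\label{S2} $\kappa_iw$ is $p_i$-liftable at $\bar z^i$, for $0\leq i\leq6$;
\item\label{S3} $t$ is $p_7$-liftable at $(u_1,\dots,u_5)$.
\end{enumerate}
\end{definition}

This is a balanced minor condition. Turing machines are always run on the empty input; they accept, reject, or run forever.

\begin{theorem}\label{thm:main}
From a Turing machine $M$ one can compute a balanced minor condition $\Gamma_M$ such that the following hold.
\begin{enumerate}
\item If $M$ accepts, then every clone that satisfies $\Gamma_M$ satisfies $\Sigma^*$.
\item If $M$ rejects, then there are a finite idempotent algebra and a finite digraph whose clones satisfy $\Gamma_M$ and violate $\Sigma^*$.
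\end{enumerate}
\end{theorem}

The idea of the proof is as follows. The condition $\Gamma_M$ has a function symbol for each control point of a program, and the arguments of these symbols are the registers. Although $\Gamma_M$ contains no nested terms, a clone lets us fill the registers with deeply nested terms in a cyclic operation. These terms encode stacks. An accepting run then gives a walk from an operation $h$ to $\sigma h$ whose steps are witnessed as in~\ref{S2}, and a cyclic operation contracts the walk to one step. For a rejecting run we store the stacks modulo a power of $3$. The different primes ensure that each kind of step can only be used where the program allows it.

\section{Stack systems and minor conditions}\label{sect:gamma}

A \emph{stack system} has a finite set of \emph{states}, including two distinct states $\qin$ and $\qout$. It has a finite set of \emph{rules} $(q,q',j,\delta)$, where $q\neq q'$ are states, $j\in\{1,2,3\}$, and $\delta\in\{0,1\}$. A \emph{configuration} $(q,\bar\omega)$ consists of a state and three words over $\{0,1\}$. The rule $(q,q',j,\delta)$ joins $(q,\bar\omega)$ to $(q',\bar\omega')$ by an \emph{undirected} edge if $\omega_j'=\delta\omega_j$ and $\omega'_l=\omega_l$ for $l\neq j$.

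Let $K$ be the connected component of $(\qin,\varepsilon,\varepsilon,\varepsilon)$, where $\varepsilon$ is the empty word. The system is \emph{accepting} if $\qout$ occurs in $K$. It is \emph{rejecting} if $K$ is finite, $\qout$ does not occur in $K$, and
\begin{equation}\label{eq:safe}
\omega'_j\neq\varepsilon\quad\text{whenever $(q',\bar\omega')\in K$ and $(q,q',j,\delta)$ is a rule.}
\end{equation}

\begin{lemma}\label{lem:machines}
From a Turing machine $M$ one can compute a stack system that is accepting if $M$ accepts, and rejecting if $M$ rejects.
\end{lemma}
\begin{proof}
Simulate $M$ by a deterministic machine with two binary stacks. In each non-halting state it either pushes a fixed digit, or pops a digit and branches on it. We may assume that it starts in $\qin$ with empty stacks, that it never pops an empty stack, that no transition enters $\qin$, and that $\qout$ is its accepting state.

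Give the transitions distinct binary codes of a common length $r\geq1$; the two branches of a pop count as two transitions. For a transition $\theta$ from $q$ to $q'$ add new states $\theta_0,\dots,\theta_{r-1}$ and put $\theta_r=q'$. If $\theta$ pushes $\delta$ on stack $j$, add the rule $(q,\theta_0,j,\delta)$. If it pops $\delta$ from stack $j$, add $(\theta_0,q,j,\delta)$. For $1\leq i\leq r$ add the rule $(\theta_{i-1},\theta_i,3,\delta_i)$, where $\delta_1\cdots\delta_r$ is the code of $\theta$.

The run of the machine gives a path in $K$, along which the third stack records the transitions used. There is only one way to leave this path. At an original state that was entered by $\theta$, we can go backwards along the states of another transition $\theta'$ into the same state. This pops digits of the code of $\theta$ for as long as they agree with the code of $\theta'$. The codes differ, so we get stuck before reaching $\theta'_0$, with the third stack still nonempty.

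Hence $K$ consists of the run and these finite dead ends, and the dead ends contain only new states. Property~\eqref{eq:safe} holds on the dead ends as just seen. It holds on the run because the machine never pops an empty stack.
\end{proof}

Fix a stack system. Its \emph{registers} are variables $\bar v=(v_1,\dots,v_m)$. They comprise $v_1,v_2,v_3$, a register $\rr_{q,j}$ for each state $q$ and each $j\in\{1,2,3\}$, and auxiliary registers $\ra,\rb,\rc$, $\ra_1,\dots,\ra_5$, $\rb_1,\dots,\rb_5$. At a state $q\neq\qout$, all registers other than $v_1,v_2,v_3,\rr_{q,1},\rr_{q,2},\rr_{q,3}$ are called \emph{free}. At $\qout$, all registers other than $v_1,v_2,v_3$ are free.

A \emph{test of type $i$}, for $0\leq i\leq5$, is an expression $v\approx_iv'$ with distinct registers $v,v'$. The tests of a rule $(q,q',j,\delta)$ are the following.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} For $1\leq i\leq5$: the test $\ra_i\approx_i\ra$, the tests $\ra_i\approx_lv_1$ for $l\in\{1,\dots,5\}\setminus\{i\}$, and, if $i\neq1$, the test $\ra_i\approx_0\ra_1$. Also the same tests with $\rb$ in place of $\ra$.
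\item\label{T2} $\rc\approx_i\ra$ for $i=1,2,3$, and $\rc\approx_i\rb$ for $i=4,5$.
\item\label{T3} $\ra\approx_0\rr_{q,j}$ and $\rc\approx_0\rr_{q',j}$. Also $\rb\approx_0v_1$ if $\delta=0$, and $\rb\approx_0v_3$ if $\delta=1$.
\item\label{T4} $\rr_{q,l}\approx_0\rr_{q',l}$ for $l\neq j$.
\end{enumerate}
We form the \emph{control graph} by starting with the states and adding, for each rule $(q,q',j,\delta)$, a path from $q$ to $q'$ with new inner nodes. The path has one edge for each test of the rule, and the edge is labelled by that test.

\begin{definition}\label{def:gamma}
The condition $\Gamma$ of the stack system has a $5$-ary symbol $s$, a symbol $f_n(\bar v)$ for each node $n$ of the control graph, a symbol $g_e(\bar v,z)$ for each edge $e$, and symbols for the lifts below. It requires the following.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $s$ is cyclic.
\item\label{G2} $f_{\qout}(v_1,v_2,v_3,\dots,v_3)=f_{\qin}(v_2,v_1,v_3,\dots,v_3)$.
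\item\label{G3} If $e$ is an edge from $n$ to $n'$ labelled $v\approx_iv'$, then
\[g_e(\bar v,v_1)=f_n(\bar v),\qquad g_e(\bar v,v_2)=f_{n'}(\bar v),\]
and the minor of $g_e(\bar v,z)$ that identifies $v$ and $v'$ is $p_i$-liftable at $z$.
\item\label{G4} For each state $q$, the operation $f_q$ is $p_6$-liftable at the registers that are free at $q$.
\item\label{G5} For each node $n$, the operation $f_n$ is $p_7$-liftable at $(v_3,\dots,v_m)$.
\end{enumerate}
\end{definition}

The condition $\Gamma$ is balanced and can be computed from the stack system.

\section{Accepting systems}

\begin{theorem}\label{thm:accept}
If the stack system is accepting, then every clone $\Cl$ that satisfies $\Gamma$ satisfies $\Sigma^*$.
\end{theorem}

Fix an interpretation of the symbols of $\Gamma$ in $\Cl$. We do not assume that the operations are idempotent. Let $F$ be the set of operations of $\Cl$ in the variables $L$. Let $T\subseteq F$ consist of those that satisfy~\ref{S3}, and let
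\[E=\{(w^-,w^+)\mid w\in\Cl\text{ satisfies~\ref{S2}}\}\subseteq F^2.\]
We need some $t\in T$ with $(t,\sigma t)\in E$.

By Lemma~\ref{lem:closure}, the relation $E$ is reflexive, and both $T$ and $E$ are closed under applying operations of $\Cl$. Both are also invariant under $\sigma$. For $E$ this is seen by exchanging $x$ and $y$ in $w$ and renaming each $z^i_{ab}$ to $z^i_{\sigma(a)\sigma(b)}$.

Put $\iota(z)=s(z,z,z,z,z)$. Let $s^{(d)}$ be the $5^d$-ary operation obtained by composing $s$ along the complete $5$-ary tree of depth $d$. Fix a path in $K$ from the initial configuration to a first occurrence of $\qout$, and let $d$ bound the lengths of all words on it. A \emph{filling} is a tuple $\bar h\in F^m$, with one entry for each register, such that all entries are minors of $s^{(d)}$ and
\[h_1=\iota^d(x),\qquad h_2=\iota^d(y),\qquad h_3=\iota^d(u_1).\]
It \emph{passes} the test $v_a\approx_iv_b$ if $\kappa_ih_a=\kappa_ih_b$.

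\begin{lemma}\label{lem:steps}
Let $\bar h$ and $\bar h'$ be fillings.
\begin{enumerate}[label=(\roman*)]
\item $f_n(\bar h)\in T$ for every node $n$.
\item If $\bar h$ passes the test of an edge between $n$ and $n'$, then $(f_n(\bar h),f_{n'}(\bar h))$ and its reverse are in $E$.
\item If $\bar h$ and $\bar h'$ differ only in registers that are free at the state $q$, then $(f_q(\bar h),f_q(\bar h'))\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from~\ref{G5} and Lemma~\ref{lem:closure}(iii).

For (ii), let the edge $e$ go from $n$ to $n'$ and have a test of type $i$. Put $w=g_e(\bar h,\iota^d(z^i_{xy}))$. By~\ref{G3} we have $w^-=f_n(\bar h)$ and $w^+=f_{n'}(\bar h)$. In $\kappa_iw$ the two tested registers hold the same operation. So $\kappa_iw$ is $p_i$-liftable at $\bar z^i$, by~\ref{G3} and Lemma~\ref{lem:closure}(iii). For $l\neq i$ the operation $\kappa_lw$ does not depend on $\bar z^l$. Thus $w$ satisfies~\ref{S2}. For the reverse pair use $z^i_{yx}$.

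For (iii), consider a free register with entries $s^{(d)}(a_1,a_2,\dots)$ in $\bar h$ and $s^{(d)}(b_1,b_2,\dots)$ in $\bar h'$, where all $a_l,b_l$ are letters. Put $s^{(d)}(z^6_{a_1b_1},z^6_{a_2b_2},\dots)$ into this register. Do so for every free register, keep the other entries, and apply $f_q$. The result $w$ has $w^-=f_q(\bar h)$ and $w^+=f_q(\bar h')$. It satisfies~\ref{S2} by~\ref{G4} and Lemma~\ref{lem:closure}.
\end{proof}

Next we encode words. Let $\beta_{0,l}(x,u)=\iota^l(x)$ and $\beta_{1,l}(x,u)=\iota^l(u)$, and define binary operations by
\[\gamma_\varepsilon(x,u)=u,\qquad
\gamma_{\delta\omega}=s(\gamma_\omega,\gamma_\omega,\gamma_\omega,\beta_{\delta,|\omega|},\beta_{\delta,|\omega|}).\]
Then $\gamma_\omega$ is a minor of $s^{(|\omega|)}$. For $|\omega|\leq d$ put $[\omega]=\iota^{d-|\omega|}(\gamma_\omega(x,u_1))$, which is a minor of $s^{(d)}$. A filling \emph{represents} the configuration $(q,\bar\omega)$ if it has $[\omega_j]$ in $\rr_{q,j}$ for $j=1,2,3$.

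\begin{lemma}\label{lem:push}
Suppose that a rule joins two configurations whose words have length at most $d$. Then some filling represents both and passes all tests of the rule.
\end{lemma}
\begin{proof}
Let the rule $(q,q',j,\delta)$ change $\omega$ into $\delta\omega$. Since $q\neq q'$, the two configurations use different registers. Fill these as required; then~\ref{T4} is passed. For $1\leq i\leq5$ let
\[A_i=\gamma_\omega(x,u_i),\qquad B_i=\beta_{\delta,|\omega|}(x,u_i),\qquad O=\iota^{|\omega|}(x).\]
Fill the auxiliary registers by applying $\iota^{d-|\omega|-1}$ to the following operations:
\begin{align*}
\ra&\colon\ s(A_1,A_2,A_3,A_4,A_5),&\ra_i&\colon\ s(A_i,O,O,O,O),\\
\rb&\colon\ s(B_1,B_2,B_3,B_4,B_5),&\rb_i&\colon\ s(B_i,O,O,O,O),\\
\rc&\colon\ s(A_1,A_2,A_3,B_4,B_5).
\end{align*}
The registers of the other states receive $\iota^d(u_1)$.

For $1\leq i\leq5$, the substitution $\kappa_i$ fixes $A_i$, $B_i$, and $O$, and turns $A_l$ and $B_l$ into $O$ for $l\neq i$. As $s$ is cyclic, all tests of type $i$ are passed. The substitution $\kappa_0$ turns every $A_i$ into $A_1$ and every $B_i$ into $B_1$. This gives the tests of type $0$ in~\ref{T1}. It also turns the entry of $\ra$ into $[\omega]$ and the entry of $\rc$ into $[\delta\omega]$. The entry of $\rb$ becomes $\iota^d(x)$ if $\delta=0$ and $\iota^d(u_1)$ if $\delta=1$. This gives~\ref{T3}.
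\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:accept}]
The filling $\bar h=(\iota^d(x),\iota^d(y),\iota^d(u_1),\dots,\iota^d(u_1))$ represents the initial configuration. We build a walk in $E$ that starts at $t_0=f_{\qin}(\bar h)$ and follows the chosen path in $K$.

Suppose that we have reached $f_q(\bar h')$, where $\bar h'$ represents the current configuration. Take the filling from Lemma~\ref{lem:push} for the current and the next configuration. It differs from $\bar h'$ only in registers that are free at $q$, so we can move to it by Lemma~\ref{lem:steps}(iii). Then we traverse the path of the rule, in the required direction, by Lemma~\ref{lem:steps}(ii). On reaching $\qout$ we change the filling back to $\bar h$. By~\ref{G2} the walk ends in $f_{\qout}(\bar h)=\sigma t_0$.

All members of the walk lie in $T$. Since $E$ is reflexive, we may write the walk as $t_0,\dots,t_N$, where $N>1$ is a power of $5$. Put $t'_l=\sigma^lt_l\in T$. Then
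\[(t'_l,\sigma t'_{l+1})=(\sigma^lt_l,\sigma^lt_{l+1})\in E\qquad(0\leq l<N).\]
Moreover $t'_N=\sigma^{N+1}t_0=t'_0$, because $N$ is odd. Let $c\in\Cl$ be cyclic of arity $N$ (Example~\ref{ex:cyclic}), and put $t=c(t'_0,\dots,t'_{N-1})\in T$. Then $E$ contains the pair formed by $t$ and $c(\sigma t'_1,\dots,\sigma t'_N)=\sigma t$.
\end{proof}

\section{Rejecting systems}

A \emph{model} is a finite idempotent algebra whose basic operations are named by the symbols of $\Gamma$, including the lifts, and satisfy the identities of $\Gamma$. Finite products of models are models.

\begin{theorem}\label{thm:reject}
If the stack system is rejecting, then there is a model whose clone violates $\Sigma^*$.
\end{theorem}

We begin with a construction that turns liftability into membership in a subuniverse. For finite sets $S\subseteq Q$ and a prime $p$ let
\[Q[S,p]=S\cup\bigl((Q\setminus S)\times\Z_p\bigr).\]
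This set projects onto $Q$. The second coordinate of an element outside $S$ is its \emph{phase}. Let $\tau$ be the permutation that adds $1$ to every phase. Its set of fixed points is $S$.

\begin{lemma}\label{lem:phase}
Let $r\neq p$ be a prime and let $l\geq1$. Consider the sequences of $r$ blocks from $Q[S,p]^l$ that have an entry outside $S$. There is a map $\psi$ from these sequences to $\Z_p$ that is invariant under rotating the blocks and increases by $1$ when $\tau$ is applied to all entries. For $l=1$ we may require that $\psi(b,\dots,b)$ is the phase of $b$.
\end{lemma}
\begin{proof}
If $\tau^j$ maps such a sequence to one of its rotations, then $\tau^{jr}$ fixes it, so $p$ divides $j$. Hence $\Z_p$ acts freely on the rotation classes. We can therefore choose $\psi$ arbitrarily on one class from each orbit, and this determines $\psi$.
\end{proof}

\begin{lemma}\label{lem:cover}
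Let $Q$ be a model, $S$ a subuniverse of $Q$, and $p\in\{p_0,\dots,p_7\}$. Suppose that every symbol of $\Gamma$ for a $p$-lift takes a value in $S$ whenever its parameters lie in $S$. Then there is a model $\hat Q$ with a homomorphism onto $Q$ and the following property. If a term $h(\bar a;\bar b)$ is $p$-liftable at $\bar b$ in the clone of $\hat Q$, then its value in $Q$ lies in $S$ whenever $\bar a$ is evaluated in $S$.
\end{lemma}
\begin{proof}
The domain of $\hat Q$ is $Q[S,p]$, and the projection to $Q$ is to be a homomorphism. So we only have to specify the phases of values outside $S$. For such a value at least one argument lies outside $S$.
\begin{itemize}
\item For $s$ use Lemma~\ref{lem:phase} with $r=5$.
\item For $f_n$ and $g_e$, take the mean of the phases of those among the first two arguments that lie outside $S$. This makes sense because $p$ is odd. If both lie in $S$, take the phase of the first argument outside $S$.
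\item For an $r$-lift whose blocks are all equal, the value is prescribed by Definition~\ref{def:lift}. If the blocks are not all equal, take the phase of the first parameter outside $S$. If there is no such parameter, then $r\neq p$ by assumption, and we apply the map $\psi$ of Lemma~\ref{lem:phase} to the blocks.
\end{itemize}
These operations are idempotent and commute with $\tau$. Condition~\ref{G1} and the identities for the lifts hold by construction. The rule for $f_n$ does not depend on $n$ and is symmetric in the first two arguments, which gives~\ref{G2}. Its result does not change if one of the first two arguments is repeated at the end, which gives the two equations in~\ref{G3}. So $\hat Q$ is a model.

Now let the term $\hat h$ be a $p$-lift of $h$ in $\hat Q$. Take $\bar a$ over $S$ and $\bar b$ over $Q$, and choose a preimage $\bar c$ of $\bar b$ in $\hat Q$. The element $\hat h(\bar a;\bar c,\tau\bar c,\dots,\tau^{p-1}\bar c)$ is fixed by $\tau$, so it lies in $S$. Its projection to $Q$ is $\hat h(\bar a;\bar b,\dots,\bar b)=h(\bar a;\bar b)$.
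\end{proof}

From now on the stack system is rejecting. Let $k\geq1$ bound the lengths of the words in $K$, and put
\[Z=\Z/3^k\Z,\qquad D=Z^5.\]
Let $\pi_1,\dots,\pi_5\colon D\to Z$ be the coordinates and let $\pi_0=\pi_1+\dots+\pi_5$. A tuple $\bar d\in D^m$ \emph{passes} the test $v_a\approx_iv_b$ if $\pi_i(d_a)=\pi_i(d_b)$. It is \emph{regular} if $\pi_0(d_3-d_1)$ is a unit of $Z$.

\begin{lemma}\label{lem:good}
The pairs $(n,\bar d)$, where $n$ is a node and $\bar d\in D^m$ is regular, can be divided into \emph{good} and \emph{bad} pairs such that:
\begin{enumerate}[label=(\roman*)]
\item all pairs $(\qin,\bar d)$ are good, and all pairs $(\qout,\bar d)$ are bad;
\item for a state $q$, whether $(q,\bar d)$ is good does not depend on the registers that are free at $q$;
\item if $\bar d$ passes the test of an edge between $n$ and $n'$, then $(n,\bar d)$ is good if and only if $(n',\bar d)$ is good.
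\end{enumerate}
\end{lemma}
\begin{proof}
Define $\val(\omega)\in Z$ by $\val(\varepsilon)=1$ and $\val(\delta\omega)=(3\val(\omega)+2\delta)/5$. Note that $\val(\delta\omega)\equiv\delta\pmod3$. Given a regular $\bar d$, put
\[\nu(v_a)=\pi_0(d_a-d_1)/\pi_0(d_3-d_1).\]
For a state $q$, call $(q,\bar d)$ good if there is $(q,\bar\omega)\in K$ with
\begin{equation}\label{eq:good}
\nu(\rr_{q,j})\equiv\val(\omega_j)\pmod{3^{|\omega_j|}}\qquad\text{for }j=1,2,3.
\end{equation}
Then (i) and (ii) hold.

We claim that if $\bar d$ passes all tests of a rule $(q,q',j,\delta)$, then $(q,\bar d)$ is good exactly if $(q',\bar d)$ is good. Subtracting $d_1$ from all entries changes neither the tests nor $\nu$, so assume $d_1=0$. We identify registers with their entries. By~\ref{T1}, for $1\leq i\leq5$,
\[\pi_i(\ra)=\pi_i(\ra_i)=\pi_0(\ra_i)=\pi_0(\ra_1).\]
So every coordinate of $\ra$ equals $\pi_0(\ra)/5$, and likewise for $\rb$. By~\ref{T2} we get $5\pi_0(\rc)=3\pi_0(\ra)+2\pi_0(\rb)$. Hence~\ref{T3} gives
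\begin{equation}\label{eq:push}
5\nu(\rr_{q',j})=3\nu(\rr_{q,j})+2\delta .
\end{equation}
By~\ref{T4}, the other two stacks have the same $\nu$-values at $q$ and $q'$.

Suppose that $(q,\bar\omega)\in K$ satisfies~\eqref{eq:good}. Its neighbour under the rule lies in $K$, so $|\omega_j|+1\leq k$. By~\eqref{eq:push} we have $\nu(\rr_{q',j})\equiv\val(\delta\omega_j)$ modulo $3^{|\omega_j|+1}$. Thus $(q',\bar d)$ is good.

Conversely, suppose that $(q',\bar\omega')\in K$ witnesses that $(q',\bar d)$ is good. By~\eqref{eq:safe} the word $\omega'_j$ is nonempty. Reducing~\eqref{eq:push} modulo $3$ shows that its first digit is $\delta$, say $\omega_j'=\delta\omega$. So the rule joins $(q',\bar\omega')$ to a configuration $(q,\bar\omega)\in K$ with $\omega_j=\omega$. Equation~\eqref{eq:push} gives $3\nu(\rr_{q,j})\equiv3\val(\omega)$ modulo $3^{|\omega|+1}$, and~\eqref{eq:good} follows. This proves the claim.

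Finally let $n$ be an inner node of the path of a rule. Call $(n,\bar d)$ good if the path has an end $q$ such that $(q,\bar d)$ is good and $\bar d$ passes all tests between $q$ and $n$. Then (iii) follows from the claim.
\end{proof}

Every symbol of $\Gamma$ other than $s$ has $v_1$ and $v_2$ among its arguments, and for a lift they are parameters. We make $D$ and $Z$ into models by letting $s$ be the arithmetic mean and letting every other symbol return $(v_1+v_2)/2$. The maps $\pi_i\colon D\to Z$ are then homomorphisms. Put
\[P=\{d\in D\mid\pi_0(d)\equiv1\pmod3\},\qquad A=D[P,2].\]
From here on $\tau$ denotes the involution of $A$ that flips the phases. We also write $\pi_i$ for the composite $A\to D\to Z$, and we evaluate tests on tuples over $A$ through their projections.

\begin{lemma}\label{lem:A}
The set $A$ carries a model with the following properties.
\begin{enumerate}[label=(\roman*)]
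\item The projection $A\to D$ is a homomorphism, and $\tau$ is an automorphism.
\item If $\bar a\in A^m$ passes the test of an edge $e$, then $g_e(\bar a,z)$ does not depend on $z$.
\item For $0\leq i\leq6$, the $p_i$-lifts named in $\Gamma$ do not depend on their blocks.
\end{enumerate}
\end{lemma}
\begin{proof}
For $s$ choose the phases by Lemma~\ref{lem:phase}, with $p=2$ and $r=5$.

Fix a linear order on $D$. Let $\bar a\in A^m$ project to $\bar d$. We define $f_n(\bar a)$, an element over $(d_1+d_2)/2$, by three cases.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $a_2=\tau a_1\neq a_1$ and $a_3\in P$. Then $d_1\notin P$ and $d_3\in P$, so $\bar d$ is regular. Put $f_n(\bar a)=a_1$ if $(n,\bar d)$ is good, and $f_n(\bar a)=a_2$ otherwise.
\item Suppose that $a_2=\tau a_1\neq a_1$ and $a_3\notin P$. Give $f_n(\bar a)$ the phase of $a_3$.
\item Otherwise $a_1=a_2$ or $d_1\neq d_2$. If the value needs a phase, then $d_1$ and $d_2$ are not both in $P$. Among those of $a_1,a_2$ that lie outside $P$, choose the one with least projection, and take its phase.
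\end{enumerate}
In cases (b) and (c) the value does not depend on $n$ and is symmetric in $a_1,a_2$. In case (a) we have $f_{\qin}(\bar a)=a_1$ and $f_{\qout}(\bar a)=a_2$, by Lemma~\ref{lem:good}(i). Hence~\ref{G2} holds.

For an edge $e$ from $n$ to $n'$ put
\[g_e(\bar a,z)=\begin{cases}f_{n'}(\bar a)&\text{if }z=a_2,\\ f_n(\bar a)&\text{otherwise.}\end{cases}\]
The two equations in~\ref{G3} hold, because $f_n(\bar a)=f_{n'}(\bar a)$ when $a_1=a_2$.

For a lift $\hat h$ of $h$, the value on equal blocks is prescribed. If the blocks are not all equal, let the value be that of $h$ on the same parameters, with the value of the parameter $v_1$ in all remaining places. This is invariant under rotating the blocks.

All these operations are idempotent, commute with $\tau$, and project to the operations of $D$. So $A$ is a model and (i) holds. By Lemma~\ref{lem:good}(iii), we have $f_n(\bar a)=f_{n'}(\bar a)$ whenever $\bar a$ passes the test of $e$. This gives (ii). It also gives (iii) for $i\leq5$, since a test is passed when its two registers are identified. By Lemma~\ref{lem:good}(ii), the operation $f_q$ does not depend on the registers that are free at $q$. This gives (iii) for $i=6$.
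\end{proof}

To detect the tests we need six more models. For $0\leq i\leq5$ let $Q_i$ have domain $Z\cup\{\infty\}$. Its operations agree with those of $Z$ if no argument is $\infty$, and return $\infty$ otherwise. We make two exceptions for each edge $e$ whose test $v\approx_iv'$ has type $i$:
\begin{itemize}
\item $g_e(\bar v,z)$ returns $(v_1+v_2)/2$ whenever all registers have values in $Z$ and the values of $v$ and $v'$ agree;
\item the $p_i$-lift that belongs to $e$ returns $(v_1+v_2)/2$ whenever its parameters lie in $Z$.
\end{itemize}

\begin{lemma}\label{lem:Q}
For $0\leq i\leq5$, the algebra $Q_i$ is a model, and
\[R_i=\{(a,a,\pi_i(a))\mid a\in A\}\cup\bigl(A\times A\times\{\infty\}\bigr)\]
is a subuniverse of $A\times A\times Q_i$.
\end{lemma}
\begin{proof}
Without the exceptions, the identities hold because $\Gamma$ is balanced. The first exception changes $g_e(\bar v,z)$ only if $z=\infty$ and no register is $\infty$. So it does not affect the two equations in~\ref{G3}. The second exception is invariant under rotation and agrees with the first on equal blocks. Hence $Q_i$ is a model.

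Apply a basic operation to elements of $R_i$, and suppose that the third coordinate of the result lies in $Z$. If no argument has third coordinate $\infty$, the result is in $R_i$ because $\pi_i$ is a homomorphism. Otherwise one of the exceptions applies. Then the registers, or the parameters, hold triples of the form $(a,a,\pi_i(a))$, and in the case of $g_e$ their first coordinates pass the test of $e$. By Lemma~\ref{lem:A}(ii) and (iii), the first two coordinates of the result agree. By Lemma~\ref{lem:A}(i), their image under $\pi_i$ is the third coordinate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reject}]
We apply Lemma~\ref{lem:cover} to eight triples $(Q,S,p)$:
\[(Q_i,Z,p_i)\ \text{ for }0\leq i\leq5,\qquad
\bigl(A^2,\{(a,a)\mid a\in A\},p_6\bigr),\qquad(Z,3Z,p_7).\]
Its hypothesis holds for $Q_i$ by the second exception, for $A^2$ by Lemma~\ref{lem:A}(iii), and for $Z$ because the lifts return $(v_1+v_2)/2$. Let $B$ be the product of the eight resulting models $\hat Q$.

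Suppose that the clone of $B$ satisfies $\Sigma^*$, witnessed by terms $t$ and $w$ and terms for their lifts. The same terms are witnesses in every factor of $B$ and in every homomorphic image of a factor. In particular they are witnesses in $A$.

Define $\eta\colon L\to A$ as follows. Let $\eta(x)$ and $\eta(y)$ be the two elements over $0\in D$. Let $\eta(u_i)$ be the $i$-th unit vector, which lies in $P$. Then
\[\eta\circ\sigma=\tau\circ\eta,\qquad \pi_i\circ\eta\circ\kappa_i=\pi_i\circ\eta\quad(0\leq i\leq5).\]
For $0\leq j\leq7$, extend $\eta$ to an assignment $\eta_j$ by sending $z^i_{ab}$ to $\eta(b)$ if $i<j$, and to $\eta(a)$ if $i\geq j$. Let $c_j\in A$ be the value of $w$ under $\eta_j$. By~\ref{S1}, the element $c_0$ is the value of $t$ under $\eta$, and $c_7=\tau c_0$.

We show that $c_i=c_{i+1}$ for $0\leq i\leq6$. The assignments $\eta_i$ and $\eta_{i+1}$ differ only on $\bar z^i$.

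Let $i\leq5$. Evaluate $w$ in $R_i$, using $\eta_i$ and $\eta_{i+1}$ in the first two coordinates. In the third coordinate use $\infty$ on $\bar z^i$, and $\pi_i\circ\eta_i$ on all other variables. Since $\pi_i\circ\eta\circ\kappa_i=\pi_i\circ\eta$, the third coordinate of the result is a value of $\kappa_iw$ in $Q_i$ for which all variables outside $\bar z^i$ are evaluated in $Z$. By~\ref{S2} and Lemma~\ref{lem:cover}, it lies in $Z$. The definition of $R_i$ now gives $c_i=c_{i+1}$.

For $i=6$, evaluate $w$ in $A^2$ under $(\eta_6,\eta_7)$. All variables outside $\bar z^6$ receive diagonal pairs. By~\ref{S2} and Lemma~\ref{lem:cover}, the value $(c_6,c_7)$ is diagonal as well.

Therefore $c_0=c_7=\tau c_0$. So $c_0\in P$, that is, $\pi_0(c_0)\equiv1\pmod3$. On the other hand, $\pi_0(c_0)$ is the value of $t$ in $Z$ under $\pi_0\circ\eta$, and this assignment sends $x$ and $y$ to $0$. By~\ref{S3} and Lemma~\ref{lem:cover}, the value lies in $3Z$. This is a contradiction.
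\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute a stack system from $M$ by Lemma~\ref{lem:machines}, and let $\Gamma_M$ be its condition from Definition~\ref{def:gamma}. If $M$ accepts, apply Theorem~\ref{thm:accept}. If $M$ rejects, Theorem~\ref{thm:reject} gives the algebra. Since $\Gamma_M$ and $\Sigma^*$ are balanced, Corollary~\ref{cor:digraph} gives the digraph.
\end{proof}

\begin{corollary}\label{cor:undecidable}
Let $\mathcal K$ be a class of clones that contains the polymorphism clones of all finite digraphs, or all idempotent clones on finite sets. Then it is undecidable whether a given minor condition implies $\Sigma^*$ on $\mathcal K$. It is also undecidable whether two given minor conditions are equivalent on $\mathcal K$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, an algorithm for the first problem would separate the accepting Turing machines from the rejecting ones, which is impossible. Moreover, after making their symbols disjoint, $\Gamma$ implies $\Sigma^*$ if and only if $\Gamma$ and $\Gamma\cup\Sigma^*$ are equivalent.
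\end{proof}

For the two extreme classes we can determine the exact degree of the problem.

\begin{corollary}\label{cor:complete}
The set of minor conditions that imply $\Sigma^*$ on finite digraphs is $\Pi^0_1$-complete, and so is the corresponding set for finite structures. The set of those that imply $\Sigma^*$ on all clones is $\Sigma^0_1$-complete.
\end{corollary}
\begin{proof}
Finite counterexamples can be searched for. For structures it suffices to try finite signatures, by the first paragraph of the proof of Corollary~\ref{cor:digraph}, whose choice of $R$ works for any clone on a finite set. An implication holds on all clones if and only if there are terms in the symbols of $\Gamma$ for which the identities of $\Sigma^*$ follow from $\Gamma$ in equational logic. Such terms and derivations can be searched for as well. This gives the upper bounds.

Let $N$ be a Turing machine. By the recursion theorem we can compute a machine $M$ that knows $\Gamma_M$ and runs two processes in parallel. It rejects if $N$ halts, and it accepts if it finds a finite counterexample to the implication from $\Gamma_M$ to $\Sigma^*$, whichever happens first. By Theorem~\ref{thm:main}(1), the machine $M$ never accepts. So if $N$ does not halt, there is no counterexample. If $N$ halts, then $M$ rejects, and there is one by Theorem~\ref{thm:main}(2). This proves $\Pi^0_1$-hardness.

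For all clones, let $M$ instead accept if $N$ halts, and reject if it finds a derivation. By Theorem~\ref{thm:main}(2) it never rejects. Hence a derivation exists exactly if $N$ halts.
\end{proof}

\begin{remark}
By Corollary~\ref{cor:complete}, no sound proof system with decidable proofs derives all implications that are valid on finite digraphs. Also, no computable function of $\Gamma$ bounds the size of a smallest digraph that satisfies $\Gamma$ and violates $\Sigma^*$, when there is one. Such a bound would make the problem decidable.
\end{remark}

\begin{remark}
A minor condition together with idempotence is a linear idempotent strong Maltsev condition. Take for $\mathcal K$ the class of all idempotent clones in Corollary~\ref{cor:undecidable}. It follows that interpretability between varieties is undecidable already for varieties presented by finitely many linear identities including idempotence, and even if the interpreted variety is fixed.
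\end{remark}

\section{Concluding remarks}

Minor conditions determine the poset $\PosetDi$, but the inclusions between the sets that they define cannot be computed. Our proof keeps the conclusion fixed and places the computation in the premise. It leaves three questions open.
\begin{enumerate}
\item Is there a fixed minor condition whose set of consequences is undecidable? The most interesting candidate is the Siggers condition. Can one decide whether a given minor condition holds in every finite digraph that does not pp construct $K_3$?
\item Is implication decidable on digraphs whose colouring problem is solved by local consistency? Our counterexamples store their stacks in the modules $\Z/3^k\Z$, which are not available in that class.
\item Can $\Sigma^*$ be replaced by a classical condition, such as the existence of a near-unanimity operation of a fixed arity? On digraphs it cannot be replaced by $\Sigma_M$ or $\Sigma_p$, by~\cite{maximal}.
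\end{enumerate}

\end{document}
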